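\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\ds}{\mathsf d^*}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Subsums of Short Sequences and Gao's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B75, 11B30}
\keywords{zero-sum, subsequence sum, Davenport constant, Erd\H{o}s--Ginzburg--Ziv constant, Partition Theorem, entropy}

\begin{abstract}
Let $G\cong \Z/m_1\Z\times\ldots\times\Z/m_r\Z$, where $1<m_1\mid\ldots\mid m_r$, let $\DD(G)$ be its Davenport constant, and put $\ds(G)=\sum_{i=1}^r(m_i-1)$. Gao proved that any $n+\DD(G)-1$ terms from $G$ contain $n$ terms with sum zero, provided $n$ is a multiple of $\exp(G)$ and $n\geq |G|$. Gao, Han, Peng and Sun conjectured that the last condition can be relaxed to $n\geq \DD(G)$, which would be best possible. We prove this for every finite abelian group up to one logarithmic factor: $n\geq 600\,\ds(G)\log(\ds(G)+1)$ suffices. The result comes from a structure theorem for $n$-term subsums that applies to sequences far shorter than $|G|$. If every coset of every proper subgroup $H$ misses at least $600\,\ds(G/H)\log(\ds(G)+1)$ terms of $S$, then each element of $G$ is an $n$-term subsum of $S$ for all $n$ in the optimal range $\ds(G)\leq n\leq |S|-\ds(G)$.
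\end{abstract}

\maketitle

\section{Notation and Overview}

Throughout, $G$ is a finite abelian group and $C_m$ is a cyclic group of order $m$. We write $G\cong C_{m_1}\times\ldots\times C_{m_r}$ with $1<m_1\mid\ldots\mid m_r=\exp(G)$ and set $\ds(G)=\sum_{i=1}^r(m_i-1)$, which is $0$ for the trivial group. The notation $H<G$ means that $H$ is a proper subgroup. Logarithms are natural, $x^+=\max\{x,0\}$, and intervals $[a,b]$ and $[a,\infty)$ consist of integers. We abbreviate
$$\lambda(G)=600\log(\ds(G)+1).$$

Our notation for sequences is that of \cite{Gbook}. A \emph{sequence} $S=g_1\bdot\ldots\bdot g_\ell\in\Fc(G)$ is a finite unordered list of elements of $G$, with repetition allowed. It has length $|S|=\ell$, sum $\sigma(S)$ and support $\supp(S)$. We write $T\mid S$ for a subsequence, $g^{[k]}$ for $k$ copies of $g$, and $\alpha+S$ for the sequence obtained by adding $\alpha$ to each term. For $n\geq 0$, let
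$$\Sigma_n(S)=\{\sigma(T):\;T\mid S,\ |T|=n\}\quad\mbox{ and }\quad\Sigma_{\geq 0}(S)=\bigcup_{n\geq 0}\Sigma_n(S).$$
The greatest length of a sequence with no nonempty zero-sum subsequence is $\dd(G)$, and $\DD(G)=\dd(G)+1$ is the \emph{Davenport constant}. When $\exp(G)\mid n$, the \emph{generalized Erd\H{o}s--Ginzburg--Ziv constant} $\mathsf s_n(G)$ is the least $\ell$ such that $0\in\Sigma_n(S)$ for all $S\in \Fc(G)$ with $|S|\geq\ell$.

\bigskip

The Erd\H{o}s--Ginzburg--Ziv Theorem \cite{egz} says that $\mathsf s_m(C_m)=2m-1$. Its extension to all finite abelian groups is due to Gao \cite{gao96} \cite{gao03}.

\begin{theirtheorem}[Gao's Theorem]\label{thm-gao}
If $\exp(G)\mid n$ and $n\geq |G|$, then $\mathsf s_n(G)=n+\DD(G)-1$.
\end{theirtheorem}

The formula fails for $n<\DD(G)$ (Example A below). Gao, Han, Peng and Sun \cite{ghps} conjectured that it holds for every multiple $n\geq\DD(G)$ of $\exp(G)$, and they confirmed this when $\exp(G)$ is large compared with $|G|/\exp(G)$. For $p$-groups the question had been raised by Kubertin \cite{kubertin} and by Gao and Thangadurai \cite{gt}. He \cite{he} obtained the formula for $n\geq (p+\lceil\DD(G)/\exp(G)\rceil)\exp(G)$ when $G$ is a $p$-group and $p$ is large compared with $\DD(G)/\exp(G)$. See \cite{zz} for recent work in rank three. For a general group we know of no published threshold of smaller order than $|G|$. One obstacle is that $\DD(G)$ is itself unknown: it can exceed $\ds(G)+1$ even for $G=C_m^r$ \cite{ggwz}.

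The threshold $|G|$ also appears in the structural theory of $n$-term subsums, which goes back to Olson \cite{olson} and now rests on the DeVos--Goddyn--Mohar Theorem \cite{dgm} and the Partition Theorem \cite{Gbook}. The following is a consequence of Grynkiewicz's \cite[Theorem 3.2]{IttII}, which improves a result from \cite{gmo}.

\begin{theirtheorem}\label{thm-gryn}
Let $n\geq\exp(G)$, and suppose $S\in\Fc(G)$ has a subsequence of length $n+|G|-1$ in which no term is repeated more than $n$ times. Then either $\Sigma_n(S)=G$, or there are a nontrivial $K<G$ and a coset $\alpha+K$ containing all but at most $|G/K|-2$ terms of $S$, such that the subsequence $S_K$ of terms from $\alpha+K$ satisfies $\Sigma_k(S_K)=k\alpha+K$ for some $k\leq n$.
\end{theirtheorem}

Here $n$ may be small, but $S$ must be longer than $|G|$. This is inherent in arguments based on Kneser's Theorem, which gain only one new subsum for each term. The purpose of this paper is to replace $|G|$, both in Theorem \ref{thm-gao} and in the structural theory, by a quantity that is nearly linear in $\ds(G)$.

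\begin{theorem}\label{thm-main}
Let $G$ be a nontrivial finite abelian group and let $n\geq\lambda(G)\ds(G)$. If $S\in\Fc(G)$ and $|S|\geq n+\DD(G)-1$, then $n\alpha\in\Sigma_n(S)$ for some $\alpha\in\supp(S)$. In particular,
$$\mathsf s_n(G)=n+\DD(G)-1\quad\mbox{ whenever $\exp(G)\mid n$ and $n\geq 600\,\ds(G)\log(\ds(G)+1)$.}$$
\end{theorem}

Since $\ds(G)<\DD(G)$, this gives the exact formula of the Gao--Han--Peng--Sun conjecture, in every finite abelian group, from a threshold within a factor $600\log\DD(G)$ of the conjectured one. We do not remove that factor. For $G=C_m^r$ and $n=km$, the condition $k\geq m^{r-1}$ of Theorem \ref{thm-gao} is replaced by $k\geq 600\,r\log(rm)$.

The main work lies in the next theorem. It is essential that the range for $n$ starts exactly at $\ds(G)$, as any loss there would carry over to the formula for $\mathsf s_n(G)$.

\begin{theorem}\label{thm-coset}
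Let $G$ be a nontrivial finite abelian group and let $S\in\Fc(G)$. Suppose that, for every $H<G$ and $\alpha\in G$, at least $\lambda(G)\ds(G/H)$ terms of $S$ lie outside $\alpha+H$. Then
$$\Sigma_n(S)=G\quad\mbox{ for all $n\in[\ds(G),\,|S|-\ds(G)]$}.$$
\end{theorem}

From it we obtain a counterpart of Theorem \ref{thm-gryn} that needs no hypothesis on $S$.

\begin{theorem}\label{thm-structure}
Let $G$ be a nontrivial finite abelian group and let $S\in\Fc(G)$. Then there are $K\leq G$ and $\alpha\in G$ such that, writing $S=S_K\bdot T$ with $S_K$ the subsequence of all terms from $\alpha+K$, the following hold:
\begin{itemize}
\item[(a)] $|T|\leq\lambda(G)\ds(G/K)$,
\item[(b)] $\Sigma_k(S_K)=k\alpha+K$ for all $k\in[\ds(K),\,|S_K|-\ds(K)]$,
\item[(c)] $\Sigma_n(S)=n\alpha+K+\Sigma_{\geq 0}(-\alpha+T)$ for all $n\in[\lambda(G)\ds(G),\,|S|-\lambda(G)\ds(G)]$.
\end{itemize}
\end{theorem}

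The following standard examples show how much room is left in these statements.

\subsection*{Example A} Let $\exp(G)\mid n$. If $U$ has length $\dd(G)$ and no nonempty zero-sum subsequence, then $0\notin\Sigma_n(0^{[n-1]}\bdot U)$. Hence $\mathsf s_n(G)\geq n+\DD(G)-1$ always. If $n<\DD(G)$, the same is true with $U$ a minimal zero-sum sequence of length $\DD(G)$, so the inequality is then strict.

\subsection*{Example B} Let $e_1,\ldots,e_r$ be a basis of $G$ with $e_i$ of order $m_i$, and let $S=0^{[N]}\bdot e_1^{[N]}\bdot\ldots\bdot e_r^{[N]}$ with $N$ large. Then $S$ satisfies the hypothesis of Theorem \ref{thm-coset}, but $\sum_{i=1}^r(m_i-1)e_i\notin\Sigma_n(S)$ for $n<\ds(G)$. Taking complements, we see that neither end of the range for $n$ can be extended.

\subsection*{Example C} Let $G=C_p^r$ with $p$ prime, and let $S=0^{[N]}\bdot e_1^{[p-2]}\bdot\ldots\bdot e_r^{[p-2]}$ with $N$ large. Every coset of every $H<G$ misses at least $\frac{p-2}{p-1}\ds(G/H)$ terms, yet $\Sigma_n(S)\neq G$ for all $n$. So $\lambda(G)$ in Theorem \ref{thm-coset} cannot be replaced by a constant less than $1$.

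\medskip

To prove Theorem \ref{thm-coset}, we count the $i$-term subsums of a random subsequence with weight $e^{-\beta i}$ and compare the total with the corresponding count for Example B. As $\beta$ decreases, our count falls behind at a rate given by a shortfall of entropy. We show that this shortfall is bounded by a multiple of the gain from adding more terms. If the subsequence grows at a suitable speed, the two effects cancel with no error, and this is why the exact value $\ds(G)$ is reached.

Integrating an entropy inequality in $\beta$ is Herbst's argument (see \cite{ledoux}), and moving $\beta$ together with a time parameter is modelled on hypercontractivity arguments such as those of Bobkov, Gentil and Ledoux \cite{bgl}. The role of $\ds(G)$ as the largest diameter of $G$, when generators may be repeated freely, is due to Klopsch and Lev \cite{kl}.

\section{Prerequisites}

We will use the following well-known facts \cite{Gbook}. If $A,B\subseteq G$ and $|A|+|B|>|G|$, then $A+B=G$ (the Pigeonhole Bound). For $K\leq G$, we have
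\begin{equation}\label{dav}\ds(K)\leq\dd(K)\quad\mbox{ and }\quad\dd(K)+\dd(G/K)\leq\dd(G).\end{equation}

The entropy of a probability distribution $p$ on a countable set is $\Ent(p)=-\sum_x p(x)\log p(x)$. All entropies below are finite. We need only concavity, the bound $\Ent(p)\geq-\log\max_x p(x)$, and the chain rule \cite{ct}. We also need two classical results. The first \cite{margulis} \cite{russo} follows by differentiating a multilinear polynomial; for the second see \cite{hlp}.

\begin{theirtheorem}[Margulis--Russo Formula]\label{thm-russo}
Let $f$ be a real function on the subsets of a finite set $V$, and let $P_t\subseteq V$ contain each element independently with probability $t$. Then
$$\frac{d}{dt}\E f(P_t)=\sum_{v\in V}\E\big(f(P_t\cup\{v\})-f(P_t\setminus\{v\})\big).$$
\end{theirtheorem}

\begin{theirtheorem}[Karamata's Inequality]\label{thm-karamata}
Let $x_1\geq\ldots\geq x_s\geq 0$ and $y_1\geq\ldots\geq y_s\geq 0$ be real numbers with $\sum_{i=1}^jx_i\leq\sum_{i=1}^jy_i$ for all $j$, with equality for $j=s$. Then $\sum_{i=1}^s\varphi(x_i)\leq\sum_{i=1}^s\varphi(y_i)$ for every convex function $\varphi$ on the nonnegative reals.
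\end{theirtheorem}

The next lemma is standard in substance. We include the short proof.

\begin{lemma}\label{lem-chain}
Let $\{0\}=H_0<H_1<\ldots<H_s=G$ with each $H_j/H_{j-1}$ cyclic of order $k_j$. If $\varphi$ is convex on the nonnegative reals and $\varphi(0)=0$, then
$$\sum_{j=1}^s\varphi(\log k_j)\leq\sum_{i=1}^r\varphi(\log m_i).$$
In particular, $\sum_{j=1}^s(k_j-1)\leq\ds(G)$. Moreover,
\begin{equation}\label{super}\ds(K)+\ds(G/K)\leq\ds(G)\quad\mbox{ for all $K\leq G$}.\end{equation}
\end{lemma}

\begin{proof}
Let $J\subseteq[1,s]$ with $|J|=a<r$, and put $m=m_{r-a}$. The kernel of multiplication by $m$ on $G$ has order at most $\prod_{j=1}^s\gcd(m,k_j)$. Hence
$$\frac{m_{r-a+1}\cdots m_r}{m^a}=|\{mg:\;g\in G\}|\geq\prod_{j=1}^s\frac{k_j}{\gcd(m,k_j)}\geq\frac{\prod_{j\in J}k_j}{m^a}.$$
Also $\prod_jk_j=|G|=\prod_im_i$. After padding the two lists with $1$'s, Theorem \ref{thm-karamata} applies to their logarithms and gives the first assertion. The second is the case $\varphi(x)=e^x-1$. For \eqref{super}, use a chain through $K$ whose factors are the invariant factors of $K$ followed by those of $G/K$.
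\end{proof}

Let $\beta>0$ be real and put $q=e^{-\beta}$. For $k\geq 1$ or $k=\infty$, let $\gamma_k$ be the probability distribution on the integers $0\leq j<k$ with $\gamma_k(j)$ proportional to $q^j$, and let $h_k(\beta)=\Ent(\gamma_k)$. The mean of $\gamma_k$ is at most that of $\gamma_\infty$, which is $1/(e^\beta-1)\leq 1/\beta$. Therefore
\begin{equation}\label{hk}0\leq h_k(\beta)+\log\gamma_k(0)\leq 1.\end{equation}
For finite $k$, the quotient and remainder of a geometric random variable on division by $k$ are independent, so $h_k(\beta)=h_\infty(\beta)-h_\infty(k\beta)$. From $h_\infty(b)=-\log(1-e^{-b})+b/(e^b-1)$ we get
$$b\,h'_\infty(b)=-\Big(\frac{b/2}{\sinh(b/2)}\Big)^2,$$
which increases with $b$. Thus $\varphi(x)=h_\infty(\beta e^x)-h_\infty(\beta)$ is convex, and $\varphi(\log k)=-h_k(\beta)$. For any chain as in Lemma \ref{lem-chain}, it follows that
\begin{equation}\label{chain-entropy}\sum_{j=1}^sh_{k_j}(\beta)\geq\sum_{i=1}^rh_{m_i}(\beta).\end{equation}

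\section{Subsums of Short Sequences}

We start in one dimension. Keep $\beta>0$ and $q=e^{-\beta}$. For a probability distribution $p$ on $\Z/k\Z$ or on $\Z$, put
$$\eta(p)=\sum_x\big(q\,p(x-1)-p(x)\big)^+.$$
This vanishes exactly when $p$ never decays faster than the geometric distribution. What matters in the next lemma is that the error is linear in $\eta(p)$.

\begin{lemma}\label{lem-line}
\begin{itemize}
\item[1.] If $p$ is a probability distribution on $\Z/k\Z$ with $k\geq 2$, then
$$\Ent(p)\geq h_k(\beta)-(3+\beta)(k-1)\eta(p).$$
\item[2.] Let $d\geq 1$ and $[d+1,\infty)\subseteq I\subseteq[0,\infty)$. If $p$ is the probability distribution on $\Z$ that is supported on $I$ and proportional to $q^x$ there, then
$$\Ent(p)\geq h_\infty(\beta)-(3+\beta)\,d\,\eta(p).$$
\end{itemize}
\end{lemma}

\begin{proof}
Set $(\gamma,\ell)=(\gamma_k,k-1)$ in Item 1 and $(\gamma,\ell)=(\gamma_\infty,d)$ in Item 2, and let $h=\Ent(\gamma)$. We first find a function $\tilde p\geq p$, of total mass $1+\delta$ say, such that
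\begin{itemize}
\item[(i)] $\tilde p/(1+\delta)$ is a convex combination of translates of $\gamma$,
\item[(ii)] $\tilde p(x)\geq\gamma(0)q^\ell$ whenever $\tilde p(x)>p(x)$,
\item[(iii)] $\delta\leq\eta(p)(1+q+\ldots+q^{\ell-1})$.
\end{itemize}

In Item 1, take $\tilde p(x)=\max\{q^jp(x-j):\;j\in[0,k-1]\}$. Then $\nu(x)=\tilde p(x)-q\tilde p(x-1)$ is nonnegative and $\sum_{j=0}^{k-1}q^j\nu(x-j)=(1-q^k)\tilde p(x)$. This gives (i), and (ii) follows since $\gamma(0)q^\ell$ is the least value of $\gamma$. The identity
$$q^jp(x-j)-p(x)=\sum_{i=0}^{j-1}q^i\big(q\,p(x-i-1)-p(x-i)\big)$$
shows that $\tilde p(x)-p(x)\leq\sum_{i=0}^{\ell-1}q^i\big(q\,p(x-i-1)-p(x-i)\big)^+$. Summing over $x$ gives (iii).

In Item 2, let $a=\min I$, and take $\tilde p(x)=p(a)q^{x-a}$ for $x\geq a$ and $\tilde p(x)=0$ for $x<a$. Then (i) is clear, and (ii) holds because $\tilde p(x)>p(x)$ forces $a<x\leq d$. Each maximal interval of $[a,\infty)\setminus I$ has at most $d$ elements, and its first element $x$ contributes $\tilde p(x)$ to $\eta(p)$. This gives (iii).

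Suppose $\delta\leq 1$. Using $p\leq\tilde p$, then (i) with concavity of entropy and (ii), and finally \eqref{hk}, we find
\begin{align*}
\Ent(p)&\geq-\sum_xp(x)\log\tilde p(x)=-\sum_x\tilde p(x)\log\tilde p(x)+\sum_x\big(\tilde p(x)-p(x)\big)\log\tilde p(x)\\
&\geq(1+\delta)\big(h-\log(1+\delta)\big)+\delta\big(\log\gamma(0)-\beta\ell\big)\geq h-2\delta-\delta\beta\ell,
\end{align*}
where the sums run over the support of $\tilde p$. If instead $\delta>1$, then (i) and \eqref{hk} give
$$\Ent(p)\geq-\log\big((1+\delta)\gamma(0)\big)\geq h-1-\delta\geq h-2\delta.$$
So $\Ent(p)\geq h-2\delta-\delta\beta\ell$ in both cases. By (iii), we have $\delta\leq\ell\,\eta(p)$ and $\delta\beta\leq\eta(p)\beta/(1-q)\leq(1+\beta)\eta(p)$. The lemma follows.
\end{proof}

We now pass to the group $G\times\Z$, whose second coordinate will record the number of summands. Let $d=\ds(G)$, and write $\hat g=(g,1)$ for $g\in G$. Call $\Omega\subseteq G\times\Z$ \emph{admissible} if
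$$G\times[d+1,\infty)\subseteq\Omega\subseteq G\times[0,\infty).$$
For $A\subseteq G\times[0,\infty)$, let $Z(A)=\sum_{(x,i)\in A}q^i$. For admissible $\Omega$, let $\mu_\Omega$ be the probability distribution giving mass $q^i/Z(\Omega)$ to each $(x,i)\in\Omega$, and define
\begin{equation}\label{epsdef}\eps_\Omega(g)=\frac{Z\big((\Omega+\hat g)\setminus\Omega\big)}{Z(\Omega)}=\sum_{y\in G\times\Z}\big(q\,\mu_\Omega(y-\hat g)-\mu_\Omega(y)\big)^+.\end{equation}
Note that $0\leq\eps_\Omega(g)\leq 1$. Finally, set $h_G(\beta)=h_\infty(\beta)+\sum_{i=1}^rh_{m_i}(\beta)$.

\begin{lemma}\label{lem-entropy}
Let $G$ and $S=g_1\bdot\ldots\bdot g_{|S|}$ satisfy the hypotheses of Theorem \ref{thm-coset}. For every $\beta>0$ and every admissible $\Omega$,
$$\Ent(\mu_\Omega)\geq h_G(\beta)-\frac{2(3+\beta)}{\lambda(G)}\sum_{v=1}^{|S|}\eps_\Omega(g_v).$$
\end{lemma}

\begin{proof}
Write $\mu=\mu_\Omega$, $\eps=\eps_\Omega$ and $\lambda=\lambda(G)$. Let $w_0$ be a term of $S$ minimizing $\eps$, and let $H_0=\{0\}$. As long as $H_{j-1}\neq G$, let $w_j$ minimize $\eps$ among the terms of $S$ outside $w_0+H_{j-1}$, and put $H_j=H_{j-1}+\langle w_j-w_0\rangle$ and $k_j=|H_j/H_{j-1}|$. Such terms exist by hypothesis, so the process ends with $H_s=G$. Clearly $\eps(w_0)\leq\ldots\leq\eps(w_s)$.

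For $j\in[1,s]$, the hypothesis and Lemma \ref{lem-chain} show that at least
$$\lambda\ds(G/H_{j-1})\geq\lambda\sum_{i=j}^s(k_i-1)$$
terms $g_v$ have $\eps(g_v)\geq\eps(w_j)$. Thus, for every real $z\geq 0$, the sum of $k_j-1$ over those $j\in [1,s]$ with $\eps(w_j)>z$ is at most $\lambda^{-1}|\{v:\;\eps(g_v)>z\}|$. Integrating over $z$ gives $\sum_{j=1}^s(k_j-1)\eps(w_j)\leq\lambda^{-1}\sum_v\eps(g_v)$. The hypothesis with $H$ trivial gives $|S|\geq\lambda d$, so $d\,\eps(w_0)$ obeys the same bound. Hence
\begin{equation}\label{greedy}d\,\eps(w_0)+\sum_{j=1}^s(k_j-1)\eps(w_j)\leq\frac2\lambda\sum_{v=1}^{|S|}\eps(g_v).\end{equation}

Let $\Lambda_{-1}=\{0\}$ and $\Lambda_j=\langle\hat w_0,\ldots,\hat w_j\rangle=\langle\hat w_0\rangle\oplus(H_j\times\{0\})$ for $j\in[0,s]$. Then $\Lambda_s=G\times\Z$, and $\Lambda_j/\Lambda_{j-1}$ is cyclic with generator $\hat w_j$. It is infinite for $j=0$ and has order $k_j$ otherwise. For each $\Lambda_j$-coset $C$, fix a $\Lambda_{j-1}$-coset $C'\subseteq C$ and put
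$$p_{j,C}(x)=\frac{\mu(C'+x\hat w_j)}{\mu(C)},$$
where $x\in\Z$ if $j=0$ and $x\in\Z/k_j\Z$ otherwise. Here $\mu(C)>0$, since $\Omega$ is admissible. By the chain rule,
\begin{equation}\label{chainrule}\Ent(\mu)=\sum_{j=0}^s\sum_C\mu(C)\Ent(p_{j,C}).\end{equation}
The positive part of a sum is at most the sum of the positive parts, so \eqref{epsdef} yields $\sum_C\mu(C)\eta(p_{j,C})\leq\eps(w_j)$ for each $j$.

When $j=0$, choose for $C'$ the point of $C$ with second coordinate $0$. Then $p_{0,C}$ has the form required by Lemma \ref{lem-line}.2. Applying this for $j=0$, and Lemma \ref{lem-line}.1 for $j\geq 1$, we obtain from \eqref{chainrule} that
$$\Ent(\mu)\geq h_\infty(\beta)+\sum_{j=1}^sh_{k_j}(\beta)-(3+\beta)\Big(d\,\eps(w_0)+\sum_{j=1}^s(k_j-1)\eps(w_j)\Big).$$
Now \eqref{chain-entropy} and \eqref{greedy} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coset}]
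Let $S=g_1\bdot\ldots\bdot g_{|S|}$, $V=[1,|S|]$, $d=\ds(G)$, $D=d+1\geq 2$ and $\lambda=600\log D$. For $P\subseteq V$, let $S_P$ be the subsequence of terms $g_v$ with $v\in P$, and define the admissible set
$$\Omega_P=\{(x,i):\;i\in[0,d],\ x\in\Sigma_i(S_P)\}\cup\big(G\times[d+1,\infty)\big).$$
Then
\begin{equation}\label{addterm}\Omega_{P\cup\{v\}}=\Omega_P\cup(\Omega_P+\hat g_v)\quad\mbox{ for $v\notin P$}.\end{equation}
We now let $\beta$ vary, always with $q=e^{-\beta}$, and put
$$F_P(\beta)=\log Z(\Omega_P)\quad\mbox{ and }\quad F^*(\beta)=\log\Big(\frac1{1-q}\prod_{i=1}^r(1+q+\ldots+q^{m_i-1})\Big).$$
A distribution with masses $e^{-\beta i}/Z$ has entropy $\log Z$ plus $\beta$ times the mean of $i$, and this mean is $-\frac{d}{d\beta}\log Z$. Consequently,
\begin{equation}\label{herbst}\frac{d}{d\beta}\frac{F_P(\beta)}{\beta}=-\frac{\Ent(\mu_{\Omega_P})}{\beta^2}\quad\mbox{ and }\quad\frac{d}{d\beta}\frac{F^*(\beta)}{\beta}=-\frac{h_G(\beta)}{\beta^2}.\end{equation}
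For $0\leq t\leq 1$, let $P_t\subseteq V$ contain each index independently with probability $t$, and let
$$\Phi(t,\beta)=\E F_{P_t}(\beta)\quad\mbox{ and }\quad u(t,\beta)=\frac{F^*(\beta)-\Phi(t,\beta)}{\beta}.$$
Both are polynomials in $t$ whose coefficients are smooth functions of $\beta>0$.

\subsection*{Step A} $\displaystyle\frac{\partial u}{\partial\beta}\geq\frac{3(3+\beta)}{\lambda\beta}\,\frac{\partial u}{\partial t}$.

\smallskip

We claim that, for all $P\subseteq V$ and $v\in V$,
\begin{equation}\label{influence}\eps_{\Omega_P}(g_v)\leq\frac32\big(F_{P\cup\{v\}}(\beta)-F_{P\setminus\{v\}}(\beta)\big).\end{equation}
Write $\eps$ for the left side. If $v\notin P$, then \eqref{addterm} shows that the difference on the right is $\log(1+\eps)$. This is at least $\eps\log 2\geq\frac23\eps$, as $\eps\leq 1$. If $v\in P$, let $Q=P\setminus\{v\}$. Since $\Omega_Q+\hat g_v\subseteq\Omega_P$, we have
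$$(\Omega_P+\hat g_v)\setminus\Omega_P\subseteq(\Omega_P\setminus\Omega_Q)+\hat g_v.$$
Hence $\eps\leq 1-Z(\Omega_Q)/Z(\Omega_P)\leq F_P(\beta)-F_Q(\beta)$, and \eqref{influence} is proved.

Combining Lemma \ref{lem-entropy} with \eqref{influence} and Theorem \ref{thm-russo} gives
$$\E\Ent(\mu_{\Omega_{P_t}})-h_G(\beta)\geq-\frac{3(3+\beta)}{\lambda}\,\frac{\partial\Phi}{\partial t}.$$
By \eqref{herbst}, the left side equals $\beta^2\,\partial u/\partial\beta$, while $\partial\Phi/\partial t=-\beta\,\partial u/\partial t$. This establishes Step A.

\subsection*{Step B} Let $\beta_0=1/(8D^2)$. There is a real $\tau$ with $0\leq\tau\leq\frac18$ and $u(\tau,\beta_0)\leq\frac18$.

\smallskip

Let $\beta_1=\log(8D)$. For $\beta_0\leq\beta\leq\beta_1$, put
$$t(\beta)=\frac3\lambda\Big(3\log\frac{\beta_1}{\beta}+\beta_1-\beta\Big),\quad\mbox{ so that }\quad t'(\beta)=-\frac{3(3+\beta)}{\lambda\beta},$$
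and let $\tau=t(\beta_0)$. As $D\geq 2$, we have $\beta_1\leq 4\log D$ and $\beta_1\leq D^2$, and the latter gives $\beta_1/\beta_0\leq 8D^4\leq D^7$. Therefore
$$0\leq t(\beta)\leq\tau\leq\frac{75\log D}{\lambda}=\frac18.$$
By Step A, the function $\beta\mapsto u(t(\beta),\beta)$ has nonnegative derivative, whence $u(\tau,\beta_0)\leq u(0,\beta_1)$. Now $\Phi(0,\beta_1)\geq 0$, because $(0,0)\in\Omega_\emptyset$. Since $r+1\leq D$, we also have
$$F^*(\beta_1)\leq-D\log\Big(1-\frac1{8D}\Big)\leq\frac{D}{8D-1}<\frac14.$$
As $\beta_1>2$, it follows that $u(0,\beta_1)\leq\frac18$, as required.

\subsection*{Step C} For $P\subseteq V$, let $\displaystyle\Delta(P)=\sum_{i=0}^d\Big(1-\frac{|\Sigma_i(S_P)|}{|G|}\Big)$. Then $\E\Delta(P_\tau)\leq\frac d2+\frac14$.

\smallskip

Take $\beta=\beta_0$. The inequality of arithmetic and geometric means gives $1+q+\ldots+q^{m-1}\geq mq^{(m-1)/2}$, so
$$F^*(\beta)\geq\log\frac{|G|}{1-q}-\frac{\beta d}{2}.$$
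On the other hand, $Z(\Omega_P)\leq\frac{|G|}{1-q}\big(1-(1-q)q^d\Delta(P)\big)$ and $(1-q)q^d\geq\beta q^{D}\geq\beta(1-\beta D)$. Thus
$$F_P(\beta)\leq\log\frac{|G|}{1-q}-\beta(1-\beta D)\Delta(P).$$
Since $0\leq\Delta(P)\leq D$ and $\beta D^2=\frac18$, these two bounds imply
$$\frac{F^*(\beta)-F_P(\beta)}{\beta}\geq\Delta(P)-\frac d2-\frac18.$$
Averaging over $P=P_\tau$ and using Step B completes the step.

\subsection*{Step D} $\Sigma_n(S)=G$ for all $n\in[d,|S|-d]$.

\smallskip

Independently place each index of $V$ in $P$ with probability $\tau$, in $Q$ with probability $\tau$, and in neither set otherwise. Then $P$ and $Q$ are disjoint and each is distributed as $P_\tau$, so Step C gives
\begin{equation}\label{twohalves}\E\big(\Delta(P)+\Delta(Q)\big)\leq d+\frac12.\end{equation}
The mean and variance of $|P\cup Q|$ are both at most $|S|/4$, and $|S|\geq\lambda d\geq 400d$. By Chebyshev's inequality, the event $|P\cup Q|\leq|S|/2$ has probability at least $1-\frac4{|S|}\geq 1-\frac1{100d}$. Since $\Delta\geq 0$ and $(d+1)(1-\frac1{100d})>d+\frac12$, it follows from \eqref{twohalves} that some outcome has
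$$|P\cup Q|\leq|S|/2\quad\mbox{ and }\quad\Delta(P)+\Delta(Q)<d+1.$$
The second inequality says that $\sum_{i=0}^d\big(|\Sigma_i(S_P)|+|\Sigma_{d-i}(S_Q)|\big)>(d+1)|G|$. One summand therefore exceeds $|G|$, and the Pigeonhole Bound yields $\Sigma_d(S_{P\cup Q})=G$.

For $d\leq n\leq|S|/2$, adding any fixed $n-d$ terms with indices outside $P\cup Q$ shows that $\Sigma_n(S)=G$. The remaining values of $n$ follow from $\Sigma_n(S)=\sigma(S)-\Sigma_{|S|-n}(S)$.
\end{proof}

The other two theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm-structure}]
Let $\lambda=\lambda(G)$. Choose $K\leq G$ minimal subject to some coset $\alpha+K$ missing at most $\lambda\ds(G/K)$ terms of $S$. This is possible since $G$ itself qualifies, and (a) holds by construction.

If $K$ is trivial, then (b) is obvious. Otherwise, let $H<K$ and $\alpha'\in\alpha+K$. By the minimality of $K$, and by \eqref{super} applied in $G/H$, the coset $\alpha'+H$ misses more than
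$$\lambda\ds(G/H)\geq\lambda\ds(G/K)+\lambda\ds(K/H)$$
terms of $S$. It therefore misses at least $\lambda\ds(K/H)\geq\lambda(K)\ds(K/H)$ terms of $S_K$. So Theorem \ref{thm-coset} applies to $-\alpha+S_K\in\Fc(K)$ and gives (b).

By (a) and \eqref{super}, we have
\begin{equation}\label{room}|T|+\ds(K)\leq\lambda\ds(G).\end{equation}
Hence, for $n$ as in (c) and every $j\in[0,|T|]$, the integer $n-j$ lies in the range allowed in (b). It follows that
$$\Sigma_n(S)=\bigcup_{j=0}^{|T|}\big(\Sigma_j(T)+(n-j)\alpha+K\big)=n\alpha+K+\Sigma_{\geq 0}(-\alpha+T),$$
which is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
After discarding terms, we may assume $|S|=n+\dd(G)$. Take $K$, $\alpha$ and $S=S_K\bdot T$ from Theorem \ref{thm-structure}. As $n\geq\lambda(G)\ds(G)$, inequality \eqref{room} gives
\begin{equation}\label{enough}|S_K|-\ds(K)\geq\dd(G).\end{equation}
In particular, $S_K$ is nonempty, so we may take $\alpha\in\supp(S)$. Replacing $S$ by $-\alpha+S$, we may assume $\alpha=0$, and we must show that $0\in\Sigma_n(S)$.

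Let $T_0\mid T$ be a shortest subsequence, possibly empty, with $\sigma(T_0)\in\sigma(T)+K$. No nonempty subsequence of $T_0$ has its sum in $K$, so $|T_0|\leq\dd(G/K)$. Put $k=\dd(G)-|T_0|$. By \eqref{dav} and \eqref{enough},
$$\ds(K)\leq\dd(K)\leq k\leq\dd(G)\leq|S_K|-\ds(K).$$
Since $\sigma(S)-\sigma(T_0)\in K$, Theorem \ref{thm-structure}(b) provides $U\mid S_K$ with $|U|=k$ and $\sigma(U)=\sigma(S)-\sigma(T_0)$. Then $U\bdot T_0$ is a subsequence of $S$ with length $\dd(G)$ and sum $\sigma(S)$. The other $n$ terms of $S$ have sum zero, which proves the first assertion.

If $\exp(G)\mid n$, then $n\alpha=0$ for every $\alpha\in G$, so $\mathsf s_n(G)\leq n+\DD(G)-1$. The reverse inequality is Example A.
\end{proof}

It remains to decide whether $\lambda(G)$ can be replaced by an absolute constant. A similar logarithm occurs in the theorem of Alon, Linial and Meshulam \cite{alm} on subsums of unrestricted length in $C_p^r$, where its removal has recently been announced \cite{abc}. A proof that samples terms independently cannot avoid it. Indeed, if $S$ consists of many zeros and a bounded number of copies of each basis element of $C_2^r$, with $r$ large, then a random half of $S$ is unlikely even to generate the group.

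\end{document}
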